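# A Short Proof of the Guarantee for Nearly Optimal Robust Subspace Tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanamurthy and Vaswani showed that their algorithm NORST tracks a piecewise constant $r$-dimensional subspace of $\mathbb R^n$ to accuracy $\varepsilon$, with delay $O(r\log n\log(1/\varepsilon))$, in the presence of sparse outliers and small noise. We give a short proof of this theorem, including the noise and the unknown change times. It has two main lemmas. The first is an elementary inequality that yields exact support recovery. The second uses one bound on the spectral norm of the error in a mini-batch to justify both the subspace update and the change detector. Beyond linear algebra, the error analysis uses only the matrix Bernstein inequality. The proof also improves the dependence on the condition number $f$, from $f^2$ to $f$, in both the mini-batch size and the tolerated fraction of outliers per row.

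## 1 Introduction

Principal Components Analysis (PCA) fits a low-dimensional subspace to data, and a few grossly corrupted entries can ruin the fit. Robust PCA models these corruptions as a sparse matrix added to a low-rank one [2, 3, 4]. In a surveillance video, for example, the two matrices represent the foreground and the background. *Robust Subspace Tracking (RST)* is the sequential form of the problem. The columns arrive one at a time, their subspace occasionally moves, and the estimate must follow it with little delay.

Recursive projected compressive sensing (ReProCS) [5, 6] is a family of algorithms for RST. Narayanamurthy and Vaswani [1] introduced a member of this family, NORST, whose delay exceeds the obvious lower bound $r$ by only logarithmic factors. Their proof combines restricted isometry theory, a theorem on PCA in data-dependent noise [7], and a separate analysis of the change detector. We prove their theorem directly.

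**Notation.** We keep the notation of [1]. Intervals consist of integers, $'$ is the transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. For an index set $T$, $M_T$ is the corresponding column submatrix of $M$ and $h_T$ is the corresponding subvector of $h$. We write $M^\dagger$ for the pseudoinverse, $\sigma_i(M)$ for the $i$-th largest singular value, and $\mathrm{SVD}_r[M]$ for the top $r$ left singular vectors, with ties broken by a fixed rule.

A *basis matrix* has orthonormal columns. For $n\times r$ basis matrices, the subspace error
$$\mathrm{SE}(Q,P):=\|(I-QQ')P\|=\|QQ'-PP'\|$$
is symmetric, is at most $1$, and satisfies the triangle inequality. We assume $n\ge2$.

**RST Problem Setting.** The observations are
$$y_t=\ell_t+x_t+\nu_t,\qquad \ell_t=P_{(t)}a_t,\qquad t=1,\dots,d.$$
Here $P_{(t)}$ is an $n\times r$ basis matrix, $\nu_t$ is noise, and $x_t$ is an outlier vector with support $T_t$. Every nonzero outlier entry has magnitude at least $x_{\min}>0$. An initial estimate $\hat P_0$ is available after $t_{\rm train}=O(r)$ training samples. The task is to output an estimate $\hat P_{(t)}$ of $P_{(t)}$ at each later time.

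**Identifiability and other assumptions.** There are unknown times $1=t_0<t_1<\dots<t_{J+1}=d+1$ such that $P_{(t)}=P_j$ on $[t_j,t_{j+1})$. Put
$$\Delta_0:=\mathrm{SE}(\hat P_0,P_0),\qquad \Delta_j:=\mathrm{SE}(P_{j-1},P_j)\ \ (j\ge1),\qquad \Delta:=\max_{j\ge1}\Delta_j,$$
with $\Delta=0$ if $J=0$. A basis matrix is *$\mu$-incoherent* if each of its rows has squared norm at most $\mu r/n$.

A *window* is an interval of $\alpha$ consecutive times, where $\alpha$ is the mini-batch size. The outlier fractions per column and per row are
$$b_{\rm col}:=\max_t\frac{|T_t|}{n},\qquad b_{\rm row}:=\max_{\text{windows }\mathcal J}\ \max_i\frac{|\{t\in\mathcal J:i\in T_t\}|}{\alpha}.$$

As in [1], the vectors $a_t,\nu_t$ with $t>t_{\rm train}$ are mutually independent, and are independent of the supports and the initialization. We condition on the supports and on $\hat P_0$ throughout. The outlier *values* may depend on the data in any way.

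**Contributions.** We prove the main theorem of [1] with three simplifications.

1. We perturb the data matrix instead of the sample covariance. The correlation between signal and error, which is the main difficulty in [7], then never has to be estimated. The same perturbation bound handles the noise and the detector.
2. One elementary inequality replaces restricted isometry theory in both the $\ell_1$ step and the least squares step.
3. One union bound, applied to a run of the algorithm that is told the supports, replaces the nested conditioning on detection times and earlier successes.

**Paper Organization.** Sec. 2 states the result and compares it with earlier work. Sec. 3 gives the complete algorithm and its cost. Sec. 4 contains the proof. The Appendix derives the form of matrix Bernstein that we use.

## 2 NORST Algorithm and Main Result

### 2.1 The NORST algorithm

NORST [1] first removes the outliers from each observation by projected compressive sensing (CS).

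> **Algorithm 1 (Projected CS at time $t$).** Let $\Psi:=I-\hat P_{(t-1)}\hat P_{(t-1)}'$ and $\xi:=x_{\min}/15$.
>
> 1. Let $\hat x_{t,cs}$ minimize $\|x\|_1$ subject to $\|\Psi(y_t-x)\|\le\xi$.
> 2. Set $\hat T_t:=\{i:|(\hat x_{t,cs})_i|>x_{\min}/2\}$.
> 3. Set $\hat x_t:=I_{\hat T_t}(\Psi_{\hat T_t})^\dagger\Psi y_t$ and $\hat\ell_t:=y_t-\hat x_t$.

The cleaned vectors $\hat\ell_t$ are grouped into consecutive windows. After the $j$-th change is detected, at a time $\hat t_j$, each of the next $K$ windows is used to update the subspace by an SVD. Later windows are used to test for the next change. Algorithm 2 in Sec. 3 gives the schedule.

### 2.2 Main Result

The following numerical constants suffice. We have not optimized them.
$$C=2\cdot10^5\,\eta,\qquad C_1=30\sqrt\eta,\qquad c_1=10^{-2},\qquad c_2=10^{-3},\qquad c=10^{-4}.$$
Here $\eta\ge1$ is the numerical constant in assumption 1 below.

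**Theorem 2.1.** *Let $\Lambda$ be a positive definite diagonal matrix with extreme eigenvalues $\lambda^-\le\lambda^+$, and let $f:=\lambda^+/\lambda^-$. Fix $0<\varepsilon\le\min(0.01,\ 0.03\min_{j\ge1}\Delta_j^2/f)$. Run Algorithm 2 with*
$$K:=\left\lceil\frac{\log(1/\varepsilon)}{\log(1/0.09)}\right\rceil\quad\text{and any integer}\quad\alpha\ge\max(Cfr\log n,\ t_{\rm train}/2).$$
*Suppose that*

1. *each $P_j$ is $\mu$-incoherent, and $\mathbb Ea_t=0$, $\mathbb Ea_ta_t'=\Lambda$, $(a_t)_i^2\le\eta\Lambda_{ii}$;*
2. *$\mathbb E\nu_t=0$, $\|\mathbb E\nu_t\nu_t'\|\le c\varepsilon^2\lambda^-$ and $\|\nu_t\|^2\le\varepsilon^2r\lambda^+$;*
3. *$b_{\rm col}\le c_1/(\mu r)$ and $b_{\rm row}\le c_2/f$;*
4. *$t_{j+1}-t_j>(K+2)\alpha$ for all $j$, and $C_1\sqrt{r\lambda^+}(\Delta+2\varepsilon)\le x_{\min}$;*
5. *$\Delta_0\le0.25$ and $C_1\sqrt{r\lambda^+}\,\Delta_0\le x_{\min}$.*

*Then, with probability at least $1-4dn^{-10}$, for all $j\ge1$ and $t\in[t_j,t_{j+1})$,*
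$$\mathrm{SE}(\hat P_{(t)},P_{(t)})\le\begin{cases}\varepsilon+\Delta&\text{if }t\in[t_j,\hat t_j+\alpha),\\ 0.3^{k-1}(\varepsilon+\Delta)&\text{if }t\in[\hat t_j+(k-1)\alpha,\ \hat t_j+k\alpha),\quad 1\le k\le K+1,\\ \varepsilon&\text{if }t\in[\hat t_j+K\alpha,\ t_{j+1}).\end{cases}$$
*On the initial segment $[t_0,t_1)$, the error is at most $\max(0.09^k\Delta_0,\varepsilon)$ after $k$ updates, and at most $\varepsilon$ after $K$ updates.*

The memory used is $O(n\alpha)$. For constant $f$ and the smallest allowed $\alpha$, this is $O(nr\log n)$. The operation count is $O(ndr\log(1/\varepsilon))$ in the cost model of [1]; see Sec. 3.

**Corollary 2.2.** *On the same event, there are no false detections and $t_j\le\hat t_j\le t_j+2\alpha$ for every $j$. For every $t>t_{\rm train}$, we have $\hat T_t=T_t$ and*
$$\|\hat x_t-x_t\|\le1.2\big(\mathrm{SE}(\hat P_{(t-1)},P_{(t)})\|\ell_t\|+\|\nu_t\|\big).$$

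**Discussion.** Theorem 2.1 contains the main theorem of [1, Sec. 2.2]. That theorem takes $\alpha=Cf^2r\log n$ and $b_{\rm row}\le c_2/f^2$, both of which are allowed here because $f\ge1$. Its noise conditions give $\|\nu_t\|^2\le c^2\varepsilon^2r\lambda^-$, so they imply assumption 2. Its further condition $\Delta\le0.8$ is not needed.

As in [1, Sec. 4.2], the bound on the initial segment is expressed in terms of the initialization error. That section also fixes particular constants for the noiseless case, and Remark 4.5 shows that our proof covers them. We do not treat the offline variant or the extensions in [1], which are separate results.

**Related Work.** The closest proofs are those of [1] and of its later version [8]. Both analyze the update through a theorem on PCA in data-dependent noise. That theorem applies the Davis–Kahan bound to the sample covariance, and controls the signal-error and error-error terms by a matrix Cauchy–Schwarz inequality and concentration [7, 8]. Later guarantees for missing data [9] and for more general subspace change [10] retain the factors $f^2$. Table 1 compares the ingredients.

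| Step | Proof in [1] | This proof |
|---|---|---|
| Support recovery | Isometry constants [5] and the recovery theorem of [11] | Inequality (1) |
| Subspace update | PCA in data-dependent noise [7] | Norm bounds (2) and (3) |
| Change detection | Separate eigenvalue and concentration estimates | The same bounds (2) and (3) |
| Noise | A second pass through the argument | One term in (3) |
| Probability | Nested events, split by detection time | One union bound |
| $\alpha$ and $b_{\rm row}$ | $f^2r\log n$ and $1/f^2$ | $fr\log n$ and $1/f$ |

*Table 1: Ingredients of the two proofs.*

Several ideas here are borrowed. The plan of recovering the support, writing the remaining error as a linear function of the data, and exploiting the row counts comes from [1, 5, 7]. Proving $\ell_1$ recovery by comparing $\ell_1$ and $\ell_2$ norms, without restricted isometry, follows Kashin and Temlyakov [13] and Zhang [14]. Our perturbation step is an elementary case of Wedin's bound [15]. Small spectral norms of sparse error matrices are also central in batch robust PCA [3, 4]. Comparison with an oracle is a standard device, and our oracle run is essentially the missing-data algorithm of [9].

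## 3 Automatic NORST

Write $\hat L_{t;\alpha}:=[\hat\ell_{t-\alpha+1},\dots,\hat\ell_t]$.

> **Algorithm 2 (NORST).** Set $\hat P_{(t)}:=\hat P_0$ for $0\le t\le t_{\rm train}$. Set $j:=0$ and $\hat t_0:=t_{\rm train}+1$. For each $t>t_{\rm train}$:
>
> 1. Run Algorithm 1, and set $\hat P_{(t)}:=\hat P_{(t-1)}$.
> 2. If $t=\hat t_j+k\alpha-1$ for an integer $k\ge1$, do one of the following.
>    - *Update* ($k\le K$): set $\hat P_{(t)}:=\mathrm{SVD}_r[\hat L_{t;\alpha}]$.
>    - *Test* ($k>K$): if $\|\Psi\hat L_{t;\alpha}\|^2\ge2\alpha\varepsilon^2\lambda^+$, the test *fires*. In that case increase $j$ by one and set $\hat t_j:=t$.

This is Algorithm 2 of [1], with its two phases indexed by $k$. We take $\hat t_0$ to be the first time processed, so that every column of the first window is defined. Note that all columns of an update or test window are computed with the same $\Psi$.

**Time complexity.** The algorithm stores one basis matrix and $\alpha$ cleaned vectors, so its memory is $O(n\alpha)$. For the running time we use the accounting of [1]. It treats the $\ell_1$, least squares and SVD subroutines as exact in the error analysis, and charges each $O(\log(1/\varepsilon))$ iterations, following [17, 18].

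An iteration in Algorithm 1 costs $O(nr)$, the cost of applying $\Psi$. An SVD iteration costs $O(n\alpha r)$, and there are $O(d/\alpha)$ updates and tests. The total after initialization is $O(ndr\log(1/\varepsilon))$. The conditioning and the singular value gap on which this accounting relies are established in Secs. 4.3 and 4.4.

## 4 Proof Outline and Proof

### 4.1 Main idea of the proof

Suppose that the current estimate has error $\delta$ and that the supports are recovered exactly. Ignoring noise, a window of cleaned vectors has the form $\hat L=PA+W$. Column $t$ of $W$ is supported on $T_t$ and has covariance of norm $O(\delta^2\lambda^+)$.

Each coordinate lies in at most $b_{\rm row}\alpha$ of the supports. Concentration therefore gives $\|W\|\lesssim\delta\sqrt{c_2\alpha\lambda^-}$, while $\sigma_r(A)\approx\sqrt{\alpha\lambda^-}$. Thus the perturbation, relative to the signal, is a small multiple of $\delta$. It follows that the SVD reduces the error by a constant factor, however $W$ is correlated with $A$. It also follows that $\|\Psi\hat L\|$ is close to $\|\Psi PA\|$, which is what the detector needs.

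### 4.2 Main Lemmas

The assumptions of Theorem 2.1 are in force from now on.

**Definition 4.1.** An $n\times r$ basis matrix $Q$ is *admissible* if $\mathrm{SE}(Q,P_i)\le1/4$ for some $i$. Given $Q$, put
$$\Psi:=I-QQ',\qquad M_t:=I_{T_t}(\Psi_{T_t})^\dagger,$$
with $M_t=0$ if $T_t$ is empty.

**Lemma 4.2 (projected CS).** *Let $Q$ be admissible. Then $\|M_t\|\le1.2$. If moreover $\|\Psi(\ell_t+\nu_t)\|\le\xi$, then Algorithm 1 with $\hat P_{(t-1)}=Q$ returns*
$$\hat T_t=T_t,\qquad\hat\ell_t=(I-M_t\Psi)(\ell_t+\nu_t).$$

**Lemma 4.3 (one window).** *Fix an admissible $Q$ and a window $\mathcal J\subseteq[t_j,t_{j+1})$ that begins after $t_{\rm train}$. Put $\delta:=\mathrm{SE}(Q,P_j)$ and $\bar\delta:=\max(\delta,\varepsilon)$. Let $\hat L$ have columns $(I-M_t\Psi)(\ell_t+\nu_t)$, $t\in\mathcal J$. With probability at least $1-4n^{-10}$:*

- *(a) $\mathrm{SE}(\mathrm{SVD}_r[\hat L],P_j)\le0.09\,\bar\delta$;*
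- *(b) if $\delta\le\varepsilon$, then $\|\Psi\hat L\|^2<2\alpha\varepsilon^2\lambda^+$;*
- *(c) if $\delta\ge2\sqrt f\,\varepsilon$, then $\|\Psi\hat L\|^2>2\alpha\varepsilon^2\lambda^+$.*

### 4.3 Proof of Lemma 4.2: projected CS

Write $T=T_t$. We first show that
$$\|h\|_1\le2\sqrt{|T|}\,\|h\|\quad\Longrightarrow\quad\|h\|\le1.2\,\|\Psi h\|.\tag{1}$$
Choose $P=P_i$ with $\mathrm{SE}(Q,P)\le1/4$. Incoherence gives
$$\|P'h\|\le\sqrt{\mu r/n}\,\|h\|_1\le2\sqrt{c_1}\,\|h\|=0.2\|h\|.$$
Hence $\|Q'h\|\le\|P'h\|+\|Q'(I-PP')h\|\le0.45\|h\|$. So $\|\Psi h\|^2\ge(1-0.45^2)\|h\|^2$, which proves (1).

Every $h$ supported on $T$ satisfies the premise of (1). Therefore $\Psi_T$ has full column rank, $\|M_t\|\le1.2$, and $M_t\Psi x_t=x_t$.

Now suppose $\|\Psi(\ell_t+\nu_t)\|\le\xi$, and let $h:=\hat x_{t,cs}-x_t$. Both $x_t$ and $\hat x_{t,cs}$ are feasible, so $\|\Psi h\|\le2\xi$. By minimality,
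$$\|x_t\|_1\ge\|x_t+h\|_1\ge\|x_t\|_1-\|h_T\|_1+\|h_{T^c}\|_1.$$
Thus $\|h\|_1\le2\|h_T\|_1\le2\sqrt{|T|}\|h\|$, and (1) gives $\|h\|\le2.4\xi<x_{\min}/2$. Thresholding therefore returns $T$. Finally,
$$\hat x_t=M_t\Psi y_t=x_t+M_t\Psi(\ell_t+\nu_t),$$
which gives the formula for $\hat\ell_t$. ∎

### 4.4 Proof of Lemma 4.3: subspace update and change detection

We use the following standard covariance estimate, of a kind that goes back to Rudelson [16]. The Appendix derives it from matrix Bernstein.

**Fact 4.4.** *Let $z_t\in\mathbb R^m$ be finitely many independent vectors with $\|z_t\|^2\le R$ and $\sum_t\mathbb Ez_tz_t'\preceq vI$. For $0<\theta\le1$,*
$$\Pr\Big(\Big\|\sum_t(z_tz_t'-\mathbb Ez_tz_t')\Big\|\ge\theta v\Big)\le2m\exp\Big(-\frac{\theta^2v}{3R}\Big).$$

Write $P=P_j$ and $\hat L=PA+W$, where $A$ has columns $a_t$ and $W$ has the independent columns
$$w_t=-M_t\Psi Pa_t+(I-M_t\Psi)\nu_t.$$

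*The signal.* Apply Fact 4.4 to $z_t=\Lambda^{-1/2}a_t$, with $R=\eta r$, $v=\alpha$ and $\theta=0.19$. Except with probability $2re^{-\alpha/(84\eta r)}\le2n^{-10}$, we get $0.81\alpha\Lambda\preceq AA'\preceq1.19\alpha\Lambda$. Hence
$$\sigma_r(A)\ge0.9\sqrt{\alpha\lambda^-},\qquad\|A\|\le1.1\sqrt{\alpha\lambda^+}.\tag{2}$$

*The error.* We have $\|\Psi P\|=\delta$, $\|M_t\|\le1.2$ and $\|I-M_t\Psi\|\le2.2$. Since $\|a_t\|^2\le\eta r\lambda^+$,
$$\|w_t\|^2\le(1.2\delta+2.2\varepsilon)^2\eta r\lambda^+\le12\bar\delta^2\eta r\lambda^+=:R.$$
Let $u$ be a unit vector. The rows of $M_t$ outside $T_t$ vanish, so $\|M_t'u\|\le1.2\|u_{T_t}\|$. Since $a_t$ and $\nu_t$ are independent and centered,
$$\mathbb E(u'w_t)^2\le1.44\,\delta^2\lambda^+\|u_{T_t}\|^2+4.84\,c\,\varepsilon^2\lambda^-.$$
The bound on the outliers per row gives
$$\sum_{t\in\mathcal J}\|u_{T_t}\|^2=\sum_iu_i^2\,|\{t\in\mathcal J:i\in T_t\}|\le c_2\alpha/f.$$
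As $1.44c_2+4.84c\le0.002$, we obtain $\sum_t\mathbb Ew_tw_t'\preceq vI$ with $v:=0.002\,\alpha\bar\delta^2\lambda^-$. Apply Fact 4.4 with $\theta=1$. Except with probability $2ne^{-\alpha/(18000\eta fr)}\le2n^{-10}$,
$$\|W\|\le\sqrt{2v}\le0.07\,\bar\delta\sqrt{\alpha\lambda^-}.\tag{3}$$

The three claims follow deterministically from (2) and (3).

*Item (a).* Since $\bar\delta\le1$,
$$\sigma_r(\hat L)\ge\sigma_r(A)-\|W\|\ge0.83\sqrt{\alpha\lambda^-},\qquad\sigma_{r+1}(\hat L)\le\|W\|\le0.07\sqrt{\alpha\lambda^-}.$$
Let $U,\Sigma,V$ be the factors of the rank-$r$ truncated SVD of $\hat L$, so that $U=\hat LV\Sigma^{-1}$. Then $(I-PP')U=(I-PP')WV\Sigma^{-1}$, and so
$$\mathrm{SE}(U,P)\le\frac{\|W\|}{\sigma_r(\hat L)}\le\frac{0.07}{0.83}\,\bar\delta\le0.09\,\bar\delta.$$

*Items (b) and (c).* From $\Psi\hat L=(\Psi P)A+\Psi W$ we get
$$\delta\,\sigma_r(A)-\|W\|\le\|\Psi\hat L\|\le\delta\|A\|+\|W\|.$$
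If $\delta\le\varepsilon$, the right side is at most $1.17\,\varepsilon\sqrt{\alpha\lambda^+}$. If $\delta\ge2\sqrt f\varepsilon$, the left side is at least $0.83\,\delta\sqrt{\alpha\lambda^-}\ge1.66\,\varepsilon\sqrt{\alpha\lambda^+}$. Both claims follow because $1.17<\sqrt2<1.66$. ∎

### 4.5 Proof of Theorem 2.1 and Corollary 2.2

Define the *oracle run* to be Algorithm 2 with Algorithm 1 replaced by the formula
$$\hat\ell_t:=(I-M_t\Psi)(\ell_t+\nu_t),\qquad\text{where }Q=\hat P_{(t-1)}.$$
This run does not involve the outlier values. Steps 1 and 2 concern the oracle run. Step 3 shows that the actual run coincides with it.

*Step 1: the good event.* Fix a window $[\tau,\tau+\alpha)$, with $\tau>t_{\rm train}$, that lies in one segment $[t_j,t_{j+1})$. The estimate $Q=\hat P_{(\tau-1)}$ is a function of $(a_t,\nu_t)_{t<\tau}$, so it is independent of the data in the window. By conditioning on $Q$, the probability that $Q$ is admissible and the conclusions of Lemma 4.3 fail for it is at most $4n^{-10}$.

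There are at most $d$ choices of $\tau$. So, with probability at least $1-4dn^{-10}$, no such failure occurs. We work on this event from now on. Whenever the run uses one of these windows for an update or a test, its matrix of cleaned vectors is exactly the matrix $\hat L$ of Lemma 4.3.

*Step 2: the oracle run tracks the subspace.* Put $q_0:=\Delta_0$, and $q_j:=\min(1,\varepsilon+\Delta)$ for $j\ge1$. We prove the following by induction on $j$.

> $(H_j)$ We have $t_j\le\hat t_j\le t_j+2\alpha$. On $[t_j-1,\hat t_j)$, the estimate is constant, admissible, and within $q_j$ of $P_j$.

$(H_0)$ holds by assumption 5 and $t_{\rm train}\le2\alpha$.

Assume $(H_j)$. Since $\hat t_j+K\alpha<t_{j+1}$, all $K$ update windows lie in $[t_j,t_{j+1})$. By Lemma 4.3(a), an update turns an admissible estimate with error $\delta$ into one with error at most $0.09\max(\delta,\varepsilon)\le1/4$, which is again admissible. Hence, after $k$ updates, $0\le k\le K$,
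$$\mathrm{SE}(\hat P_{(t)},P_j)\le\max(0.09^kq_j,\ \varepsilon).\tag{4}$$
Since $0.09^K\le\varepsilon$, the final estimate $Q$ is within $\varepsilon$ of $P_j$. By Lemma 4.3(b), no subsequent test fires before $t_{j+1}$.

Suppose $j<J$. The choice of $\varepsilon$ gives $\Delta_{j+1}\ge\sqrt{f\varepsilon/0.03}\ge3\sqrt f\varepsilon$. By the triangle inequality,
$$2\sqrt f\,\varepsilon\le\Delta_{j+1}-\varepsilon\le\mathrm{SE}(Q,P_{j+1})\le q_{j+1}.$$
The test windows are consecutive, and the first begins before $t_{j+1}$. A window that straddles the change may fire. If none does, some test window begins in $[t_{j+1},t_{j+1}+\alpha)$. This window lies in $[t_{j+1},t_{j+1}+2\alpha)\subseteq[t_{j+1},t_{j+2})$, so it fires by Lemma 4.3(c). In both cases $t_{j+1}\le\hat t_{j+1}\le t_{j+1}+2\alpha$, and the estimate remains $Q$ until then. This proves $(H_{j+1})$.

*Step 3: the two runs coincide.* By Step 2, for every $t>t_{\rm train}$, the oracle estimate $\hat P_{(t-1)}$ is admissible and within $\max(\Delta_0,\Delta+\varepsilon)$ of $P_{(t)}$. Assumptions 2, 4 and 5 give
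$$\|\Psi(\ell_t+\nu_t)\|\le\big(\max(\Delta_0,\Delta+\varepsilon)+\varepsilon\big)\sqrt{\eta r\lambda^+}\le\frac{x_{\min}}{30}+\frac{x_{\min}}{30}=\xi.\tag{5}$$
If the runs agree before time $t$, Lemma 4.2 shows that the actual run finds $\hat T_t=T_t$ and computes the same $\hat\ell_t$ as the oracle run. By induction, they agree at all times. Corollary 2.2 now follows from Step 2 and the identity $\hat x_t-x_t=M_t\Psi(\ell_t+\nu_t)$.

*Step 4: the stated bounds.* Inequality (4) gives the claim for the initial segment and the first and third cases of the theorem.

For the second case, let $j\ge1$. At least $k-1$ updates have been made by time $\hat t_j+(k-1)\alpha$. By (4), it is enough to check that $\varepsilon\le0.3^{k-1}(\varepsilon+\Delta)$ for $k\le K+1$. The definition of $K$ gives $0.09^{K-1}>\varepsilon$, that is, $0.3^K>0.3\sqrt\varepsilon$. Also $\Delta\ge\sqrt{\varepsilon/0.03}$. Therefore
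$$0.3^{k-1}(\varepsilon+\Delta)\ge0.3^K\Delta>\sqrt3\,\varepsilon.\qquad∎$$

**Remark 4.5 (the constants used in [1]).** The noiseless analysis in [1] takes $c_1=c_2=0.01$ and $C_1=15\sqrt\eta$. The same proof covers these values.

With $c_2=0.01$, take $v=0.015\,\alpha\bar\delta^2\lambda^-$. Then (3) holds with $0.18$ in place of $0.07$. The numbers $0.09$, $1.17$ and $1.66$ in Sec. 4.4 become $0.25$, $1.28$ and $1.44$. These still preserve admissibility and separate the two outcomes of the test. So, for any $K\ge\log_4(1/\varepsilon)$ satisfying assumption 4, inequality (4) holds with rate $0.25$ in place of $0.09$.

If also $\nu_t=0$, we may replace $\bar\delta$ by $\delta$, since $W=0$ when $\delta=0$. The error after $k$ updates is then at most $0.25^kq_j$, for every $j\ge0$. The noise term in (5) disappears as well, so $C_1=15\sqrt\eta$ suffices.

## Appendix A: Proof of Fact 4.4

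The matrix Bernstein inequality [12, Theorem 1.4] states the following. Let $X_t$ be finitely many independent, centered, symmetric $m\times m$ matrices with $\lambda_{\max}(X_t)\le R$ almost surely. Put $\sigma^2:=\|\sum_t\mathbb EX_t^2\|$. Then, for $s>0$,
$$\Pr\Big(\lambda_{\max}\Big(\sum_tX_t\Big)\ge s\Big)\le m\exp\Big(-\frac{s^2/2}{\sigma^2+Rs/3}\Big).$$

Take $X_t=z_tz_t'-\mathbb Ez_tz_t'$. This is a difference of two positive semidefinite matrices of norm at most $R$, so $\|X_t\|\le R$. Moreover,
$$\mathbb EX_t^2\preceq\mathbb E\big[\|z_t\|^2z_tz_t'\big]\preceq R\,\mathbb Ez_tz_t',$$
so $\sigma^2\le Rv$. Apply the inequality to $X_t$ and to $-X_t$ with $s=\theta v$. Since $\theta\le1$,
$$\frac{s^2/2}{\sigma^2+Rs/3}\ge\frac{3\theta^2v}{8R}\ge\frac{\theta^2v}{3R}.$$
Adding the two probabilities proves the fact. ∎
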